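\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\cD}{\mathcal{D}_\tau^\alpha}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bu}{\bar u}
\newcommand{\htau}{\hat\tau}

\title{Two-sided resolvent kernel estimates and a dissipative\\
fractional Gr\"onwall inequality on arbitrary meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the discrete resolvent of the Caputo derivative on an arbitrary
time mesh and for every dissipation rate. For completely positive
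perturbations of the L1 weights, each entry is at most the corresponding
integral of the Mittag--Leffler kernel, multiplied by a constant and by a
power of an explicit product over the mesh. For L1, another power of the same
product gives a lower bound. This yields a necessary and sufficient condition
on the mesh for the Gr\"onwall inequality with Mittag--Leffler weights to hold
uniformly, and it removes both the stepsize restriction and the
quasi-uniformity assumption from a theorem of Li, Liu and Zhang. Graded meshes
of every exponent satisfy the condition, whereas geometrically growing meshes
do not. We deduce a decay-preserving L1 error estimate for subdiffusion on
graded meshes.
\end{abstract}

\section{Introduction}

A dissipative time-fractional equation forgets a perturbation only at an
algebraic rate, and its solutions are usually singular at the initial time
\cite{jin2021,stynes2017}. Efficient computations therefore begin with very
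short steps and end with very long ones. To follow the consistency errors
through such a computation, one needs a stability estimate that records when
each error was made and that remains valid for strongly varying steps.

The model problem is
\begin{equation}\label{eq:model}
 D_0^\alpha u+\lambda u=f,\qquad 0<\alpha<1,\quad \lambda>0,
\end{equation}
with the Caputo derivative $D_0^\alpha$. In terms of the Mittag--Leffler
function $E_\alpha$, it is solved by
\[
 u(t)=u(0)E_\alpha(-\lambda t^\alpha)
 +\lambda^{-1}\int_0^t r_\lambda(t-s)f(s)\,ds,\qquad
 r_\lambda(t)=-\frac{d}{dt}E_\alpha(-\lambda t^\alpha).
\]
On a mesh $0=t_0<t_1<\cdots$ with steps $\tau_j=t_j-t_{j-1}$, stability and
error analysis lead to inequalities
\begin{equation}\label{eq:ineq}
 \cD v_n+\lambda v_n\le f_n,\qquad
 \cD v_n:=\sum_{j=1}^n c_{n,j}(v_j-v_{j-1}).
\end{equation}
The influence of $f_m$ on $v_n$ is $\lambda^{-1}R_{n,m}$, where $R$ is the
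discrete resolvent. A Gr\"onwall inequality with the continuous weights is thus
equivalent to the entrywise estimate
\begin{equation}\label{eq:goal}
 R_{n,m}\le \mathrm{const}\cdot\bu_m(t_n),\qquad
 \bu_m(t):=\int_{t_{m-1}}^{t_m}r_\lambda(t-s)\,ds.
\end{equation}

The Gr\"onwall inequalities of \cite{liao2018,liao2019} allow nonuniform meshes
but do not capture decay. They are expressed through the complementary kernel
$P=\lim_{\lambda\to0}R/\lambda$. For L1, pointwise bounds on $P$ are available
on uniform meshes \cite{gracia2018,liqinzhang}, and the barrier functions of
Kopteva and Meng \cite{koptevameng} bound its first column on quasi-graded
meshes with exponent at most $(2-\alpha)/\alpha$. An entrywise bound for $P$
on general meshes is asserted in the preprint \cite{yinmei}; we show in
Section~\ref{sec:geometric} that it cannot hold in that generality. For
$\lambda>0$, Feng, Li, Liu and Tang \cite{fllt} obtained decay estimates on
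nonuniform meshes when the forcing is constant. The work closest to ours is
that of Li, Liu and Zhang \cite{llz}, who proved \eqref{eq:goal} for a class of
completely positive schemes containing L1, under the two restrictions
\begin{equation}\label{eq:old}
 \max_j\tau_j\le K\min_j\tau_j,\qquad \lambda\max_j\tau_j^\alpha\le1.
\end{equation}
The first excludes graded meshes, and the second excludes long steps.

We treat the same class of schemes with no hypothesis on the mesh or on
$\lambda$. With an explicit product $\Pi_{n,m}\ge1$ over the steps between
$t_m$ and $t_n$, defined in \eqref{eq:Pi}, our result for L1 reads
\begin{equation}\label{eq:intro-two}
 a\,\Pi_{n,m}^{\,a}\le \frac{R_{n,m}}{\bu_m(t_n)}\le A\,\Pi_{n,m}^{\,A},
\end{equation}
where $a,A>0$ depend only on $\alpha$. It follows that \eqref{eq:goal} holds
for L1, uniformly in $\lambda$, $m$ and $n$, if and only if
\begin{equation}\label{eq:Sp}
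 S_p:=\sup_m\sum_{j>m}\Bigl(\frac{\tau_j}{t_{j-1}-t_{m-1}}\Bigr)^{p}
\end{equation}
is bounded for $p=3-\alpha$. For the whole class of schemes the same condition
with $p=2-\alpha$ is sufficient, and for one member of the class it is
necessary. Quasi-uniform and graded meshes satisfy both conditions.

From \cite{llz} we take the plan of bounding each column of $R$ by a
supersolution and of measuring the weights against a gap in the L1 weights.
Barriers obtained by truncating $t^{\alpha-1}$, and dyadic sums of them, are
due to Kopteva and Meng \cite{kopteva2019,koptevameng}. Such a barrier can fail
when it meets a step that is long compared with its own scale. We repair each
failure by starting a wider barrier, shared by all nearby steps of similar
length, and we show that the resulting cascade is summable. A separate barrier
handles the dissipation. The lower bound comes from a recursion along a row of
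$R$.

Section~\ref{sec:setup} fixes the notation. The main results are stated in
Section~\ref{sec:main}, where the upper bound is reduced to a supersolution
lemma. That lemma is proved in Section~\ref{sec:super}, and the lower bound in
Section~\ref{sec:lower}. Section~\ref{sec:examples} examines particular meshes
and schemes, and Section~\ref{sec:pde} gives the application to subdiffusion.

\section{Preliminaries and problem setup}\label{sec:setup}

We collect here the facts about continuous and discrete resolvents that are
used later. Unless stated otherwise, the positive constants $c$ and $C$ depend
only on $\alpha$ and on the constants $\nu,M$ of Assumption~\ref{ass}. The
notation $X\asymp Y$ means $cY\le X\le CY$.

\subsection{The continuous resolvent}

Put $g(t)=t^{-\alpha}/\Gamma(1-\alpha)$ and $J(t)=-g'(t)=\alpha g(t)/t$. If $v$
is locally integrable, vanishes on $(-\infty,0]$, and is Lipschitz on a left
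neighbourhood of $t$, set
\[
 D^\alpha v(t):=\int_{-\infty}^t\bigl(v(t)-v(s)\bigr)J(t-s)\,ds.
\]
This is the Marchaud form of the fractional derivative \cite{skm}. It equals
the Riemann--Liouville derivative $(g*v)'(t)$ if $v$ is smooth near $t$, and
the Caputo derivative if $v$ is absolutely continuous.

We extend $r_\lambda$ by zero to $(-\infty,0]$ and use the following standard
facts; see \cite{gkmr,jin2021} and \cite[Section~2.1]{llz}. On $(0,\infty)$ the
kernel $r_\lambda$ is completely monotone, has integral one, solves
$(D^\alpha+\lambda)r_\lambda=0$, and satisfies
\begin{equation}\label{eq:r}
 r_\lambda(t)\le\frac{\lambda t^{\alpha-1}}{\Gamma(\alpha)},\qquad
 r_\lambda(t)\asymp\frac{\lambda t^{\alpha-1}}{(1+\lambda t^\alpha)^2}.
\end{equation}
In particular $r_\lambda(2t)\asymp r_\lambda(t)$. The function $\bu_m$ in
\eqref{eq:goal} solves $(D^\alpha+\lambda)\bu_m=\lambda\mathbf 1_{I_m}$, where
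$I_m=(t_{m-1},t_m]$. It increases on $I_m$ and is decreasing and convex
afterwards. Its maximum is
\begin{equation}\label{eq:b}
 b_m:=\int_0^{\tau_m}r_\lambda(s)\,ds
 \le\min\Bigl\{1,\frac{\lambda\tau_m^\alpha}{\Gamma(1+\alpha)}\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:r}
For $t>0$ one has $-r_\lambda'(t)\asymp r_\lambda(t)/t$ and
$r_\lambda''(t)\ge c\,r_\lambda(t)/t^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:r} there is $K=K(\alpha)>1$ with
$r_\lambda(Kt)\le r_\lambda(t)/2$. Convexity then gives
$r_\lambda(t)/(2Kt)\le-r_\lambda'(t)\le2r_\lambda(t/2)/t$. Completely monotone
functions are log-convex, so $r_\lambda''\ge(r_\lambda')^2/r_\lambda$.
\end{proof}

\subsection{The L1 weights and their gap}

Let $t_0,\dots,t_N$ be any mesh, with $N\le\infty$. Write
$\nabla v_j=v_j-v_{j-1}$, and $v_j=v(t_j)$ when $v$ is a function. For
$1\le j\le n$, the L1 weights and the gap used in \cite{llz} are
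\begin{equation}\label{eq:G}
\begin{aligned}
 \ell_{n,j}&:=\frac1{\tau_j}\int_{I_j}g(t_n-s)\,ds,\\
 G_{n,j}&:=\ell_{n,j}-g(t_n-t_{j-1})
 =\int_{I_j}\frac{t_j-s}{\tau_j}\,J(t_n-s)\,ds.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:G}
On every mesh,
\begin{gather}
 g(t_n-t_{j-1})\le\ell_{n,j}\le(1-\alpha)^{-1}g(t_n-t_{j-1}),\label{eq:ell}\\
 \tfrac12\tau_jJ(t_n-t_{j-1})\le G_{n,j}
 \le\frac{\alpha\tau_j}{t_n-t_{j-1}}\,\ell_{n,j},\qquad
 G_{n,j}\asymp\frac{\tau_j}{(t_n-t_{j-1})^{1+\alpha}},\label{eq:Gsize}\\
 \ell_{n,j+1}-\ell_{n,j}\ge G_{n,j+1}+G_{n,j}\qquad(j<n).\label{eq:Gdiff}
\end{gather}
\end{lemma}

\begin{proof}
The function $s\mapsto g(t_n-s)$ increases. Its mean over $I_j$ therefore lies
between its value at $t_{j-1}$ and its mean over $(t_{j-1},t_n)$, which is
\eqref{eq:ell}. For \eqref{eq:Gsize}, insert $J(t_n-s)\ge J(t_n-t_{j-1})$ and
$(t_j-s)/\tau_j\le(t_n-s)/(t_n-t_{j-1})$ in \eqref{eq:G}. Finally,
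\[
 \ell_{n,j+1}-\ell_{n,j}-G_{n,j+1}=g(t_n-t_j)-\ell_{n,j}
 =\int_{I_j}\frac{s-t_{j-1}}{\tau_j}J(t_n-s)\,ds\ge G_{n,j},
\]
because $J(t_n-s)$ increases with $s$.
\end{proof}

Let $\cI v$ be the piecewise linear interpolant of a function $v$ that vanishes
on $(-\infty,0]$. Since $\sum_j\ell_{n,j}\nabla v_j=D^\alpha(\cI v)(t_n)$, we
have
\begin{equation}\label{eq:error}
 \cD v_n=D^\alpha v(t_n)+\sum_{j=1}^n
 \Bigl[\int_{I_j}(v-\cI v)(s)J(t_n-s)\,ds
 +(c_{n,j}-\ell_{n,j})\nabla v_j\Bigr].
\end{equation}
We call the $j$th bracket the \emph{contribution of $I_j$}.

\subsection{The discrete resolvent and comparison}

Suppose that
\begin{equation}\label{eq:cp}
 0<c_{n,1}\le c_{n,2}\le\dots\le c_{n,n}\qquad\text{for all }n.
\end{equation}
For positive weights this is complete positivity in the sense of
\cite{fengli,fllt}. With $w_{n,j}:=c_{n,j+1}-c_{n,j}\ge0$,
\begin{equation}\label{eq:B}
 \cD v_n=c_{n,n}v_n-\sum_{j=1}^{n-1}w_{n,j}v_j-c_{n,1}v_0
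 =:(Bv)_n-c_{n,1}v_0.
\end{equation}
The matrix $B$ is lower triangular. The resolvent is
$R:=\lambda(B+\lambda I)^{-1}$, and the complementary kernel is $P:=B^{-1}$.
Thus the $m$th column of $R$, extended by zero, solves
$(\cD+\lambda)R_{n,m}=\lambda\delta_{n,m}$. Moreover, every sequence with
$v_0=0$ satisfies
\begin{equation}\label{eq:test}
 v_n=\lambda^{-1}\sum_{i=1}^nR_{n,i}\,(\cD+\lambda)v_i.
\end{equation}
Induction in \eqref{eq:B} gives the following form of the comparison principle
of \cite{fllt}.

\begin{lemma}\label{lem:comp}
Let $\lambda\ge0$ and $z_0\ge0$. Suppose that for each $n\ge1$ either
$z_n\ge0$ or $(\cD+\lambda)z_n\ge0$. Then $z_n\ge0$ for all $n$.
\end{lemma}

In particular $P_{n,m}\ge0$, and comparison of a column of $R$ with $0$, $1$
and $\lambda P_{\cdot,m}$ shows that
\begin{equation}\label{eq:trivial}
 0\le R_{n,m}\le\min\{1,\lambda P_{n,m}\}.
\end{equation}

\section{Resolvent estimates and the Gr\"onwall inequality}\label{sec:main}

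This section states the two-sided estimate, derives its upper half from two
supersolutions, and draws the consequences for \eqref{eq:ineq}.

\subsection{Assumptions and the main estimate}

\begin{assumption}\label{ass}
The weights satisfy \eqref{eq:cp}, and there are $\nu>0$ and $M\ge0$ such that
\[
 c_{n,j}\ge\nu\,\ell_{n,j},\qquad
 |c_{n,j}-\ell_{n,j}|\le M\frac{\tau_j}{t_n-t_{j-1}}\,\ell_{n,j},
 \qquad 1\le j\le n.
\]
\end{assumption}

This is \cite[Assumption~3.1]{llz} with the mesh condition deleted. By
Lemma~\ref{lem:G}, it implies
\begin{equation}\label{eq:cG}
 |c_{n,j}-\ell_{n,j}|\le CG_{n,j}.
\end{equation}
The same lemma shows that the assumption holds on every mesh, with $\nu=1$ and
$M=1/2$, for
\begin{equation}\label{eq:sharp}
 c_{n,j}=\ell_{n,j}+\tfrac12G_{n,j}.
\end{equation}

Fix $p\in\{2-\alpha,3-\alpha\}$. For $j>m$ define
\[
 \xi_{j,m}:=\frac{\tau_j}{t_{j-1}-t_{m-1}},\qquad
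 \zeta_{j,m}:=
 \begin{cases}
  \xi_{j,m}^{\,p},&\lambda(t_{j-1}-t_{m-1})^\alpha\le1,\\[1mm]
  \dfrac{\tau_j}{\tau_m}\,\bu_m(t_{j-1}),&\lambda(t_{j-1}-t_{m-1})^\alpha>1.
 \end{cases}
\]
We call the index $j$ \emph{early} in the first case and \emph{late} in the
second. Put
\begin{equation}\label{eq:Pi}
 \Pi_{n,m}:=\prod_{j=m+1}^n(1+\zeta_{j,m}).
\end{equation}

\begin{theorem}\label{thm:main}
Let the mesh and $\lambda>0$ be arbitrary, and let $1\le m\le n$.
\begin{enumerate}[(a)]
\item Suppose that Assumption~\ref{ass} holds and $p=2-\alpha$, or that the
scheme is L1 and $p=3-\alpha$. There is $A=A(\alpha,\nu,M)$ such that
\begin{equation}\label{eq:upper}
 0\le R_{n,m}\le A\,\Pi_{n,m}^{\,A}\,\bu_m(t_n).
\end{equation}
\item Suppose that the scheme is \eqref{eq:sharp} and $p=2-\alpha$, or that it
is L1 and $p=3-\alpha$. There is $a=a(\alpha)>0$ such that
\begin{equation}\label{eq:lower}
 R_{n,m}\ge a\,\Pi_{n,m}^{\,a}\,\bu_m(t_n).
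\end{equation}
For L1 one also has $R_{n,m}\ge\frac15\bu_m(t_n)$.
\end{enumerate}
\end{theorem}

To treat both values of $p$ together we write $p=1+\beta-\alpha$. Thus
$\beta\in\{1,2\}$, and $\beta=2$ occurs only for L1.

\subsection{Reduction to the first column}\label{sec:reduction}

The entry $R_{n,m}$ involves only the weights $c_{i,j}$ with
$m\le j\le i\le n$. These satisfy Assumption~\ref{ass}, with the same
constants, on the mesh that starts at $t_{m-1}$. Dividing all times by $h>0$,
and multiplying $\lambda$ and the weights by $h^\alpha$, preserves the
assumption as well as $R$, $\bu_m(t_n)$, $\xi$ and $\zeta$. Both operations
preserve L1 and \eqref{eq:sharp}. It is therefore enough to prove
Theorem~\ref{thm:main} when
\begin{equation}\label{eq:normal}
 m=1,\qquad t_1=\tau_1=1,\qquad n=N<\infty.
\end{equation}
In this setting we write $\xi_j=\tau_j/t_{j-1}$, $\zeta_j=\zeta_{j,1}$ and
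$\Pi=\Pi_{N,1}$, and we use $n$ again as a running index.

For $\mu>0$ and $t\ge1$ let $U_\mu(t):=\int_{t-1}^tr_\mu(s)\,ds$, so that
$\bu_1=U_\lambda$. This function decreases, $U_\mu\le1$, and
$\int_1^\infty U_\mu\le1$. Integration by parts gives
$tU_\mu(t)+\int_1^ts|U_\mu'(s)|\,ds\le2$. Hence
\begin{equation}\label{eq:U1}
 \tau_jU_\mu(t_{j-1})\le2\xi_j,\qquad
 \sum_{j\ge2}t_{j-1}\bigl(U_\mu(t_{j-1})-U_\mu(t_j)\bigr)\le2.
\end{equation}
Since $\sum_{j\ge2}\tau_jU_\mu(t_j)\le1$, we also get, for every $K>0$,
\begin{equation}\label{eq:U2}
 \sum_{j\ge2,\ \xi_j\le K}\tau_jU_\mu(t_{j-1})\le1+2K.
\end{equation}

\subsection{Two supersolutions and the upper bound}

Assume \eqref{eq:normal} and the hypotheses of Theorem~\ref{thm:main}(a). The
first supersolution ignores the dissipation. Its construction occupies
Section~\ref{sec:super}.

\begin{lemma}\label{lem:W}
There is a sequence $W$ with $W_0=0$ such that
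\[
 \cD W_n\ge\delta_{n,1}\quad(1\le n\le N),\qquad
 W_N\le Ct_N^{\alpha-1}\prod_{j=2}^N(1+\xi_j^p)^C.
\]
\end{lemma}

Applying this lemma and Lemma~\ref{lem:comp} to the mesh truncated at $t_n$, we
obtain
\begin{equation}\label{eq:P}
 P_{n,1}\le Ct_n^{\alpha-1}\prod_{j=2}^n(1+\xi_j^p)^C,\qquad1\le n\le N.
\end{equation}
The second supersolution takes over beyond the relaxation time.

\begin{lemma}\label{lem:V}
For $\mu>0$ put $U_n=U_\mu(t_n)$, $V_0=0$, and
\[
 V_n=X_nU_n,\qquad X_n=\prod_{j=2}^n\bigl(1+t_j(U_{j-1}-U_j)\bigr),\qquad n\ge1.
\]
There is $C_0=C_0(\alpha,\nu,M)\ge1$ such that $(\cD+C_0\mu)V_n\ge0$ whenever
$\mu(t_n-1)^\alpha\ge1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gdiff} and \eqref{eq:cG},
$w_{n,i}\le C(\ell_{n,i+1}-\ell_{n,i})$. Sum over $i<j$ and use
$g(t_n-s)-g(t_n)\le(s/t_n)\,g(t_n-s)$. This gives
\[
 0\le c_{n,j}-c_{n,1}\le C\bigl(\ell_{n,j}-g(t_n)\bigr)
 \le C\frac{t_j}{t_n}\ell_{n,j}.
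\]
Since $X$ increases, $\nabla V_j\ge-X_{j-1}(U_{j-1}-U_j)$ for $j\ge2$.
Therefore
\begin{equation}\label{eq:DV}
 \cD V_n=c_{n,1}V_n+\sum_{j=2}^n(c_{n,j}-c_{n,1})\nabla V_j
 \ge-C\sum_{j=2}^n\frac{t_j}{t_n}\ell_{n,j}X_{j-1}(U_{j-1}-U_j).
\end{equation}
Let $y=t_n-1$ satisfy $\mu y^\alpha\ge1$. By \eqref{eq:r},
\[
 \mu U_n\ge c\int_y^{t_n}s^{-1-\alpha}\,ds\ge c\,y^{-\alpha}t_n^{-1}.
\]
If $t_{j-1}-1<y/2$, then $\ell_{n,j}\le Cy^{-\alpha}$ by \eqref{eq:ell}. As
$t_jX_{j-1}(U_{j-1}-U_j)=X_j-X_{j-1}$, these terms of the last sum in
\eqref{eq:DV} add up to at most $Cy^{-\alpha}t_n^{-1}X_n\le C\mu V_n$.

For $t-1\ge y/2$, Lemma~\ref{lem:r} and \eqref{eq:r} give
$|U_\mu'(t)|\le CU_\mu(t)/(t-1)\le CU_n/y$. The remaining terms thus add up to
at most
\[
 C\,\frac{V_n}{y}\sum_{j=2}^n\tau_j\ell_{n,j}\le Cy^{-\alpha}V_n\le C\mu V_n.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
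Take $\mu=\lambda/C_0$ in Lemma~\ref{lem:V} and put $d=\mu^{-1/\alpha}$. Then
$(\cD+\lambda)V_n\ge0$ for $t_n-1\ge d$, and $U_\mu\asymp U_\lambda$ by
\eqref{eq:r}. We claim that
\begin{equation}\label{eq:initial}
 R_{n,1}\le C\,\Pi^CU_n\qquad\text{if }t_n-1<d.
\end{equation}
If $\lambda>1$, then $\lambda^{-1/\alpha}\le\min\{1,d\}$, so
\[
 U_n\ge\int_d^{d+1}r_\mu(s)\,ds\ge\lambda^{-1/\alpha}r_\mu(2d)\ge c,
\]
and \eqref{eq:initial} follows from $R_{n,1}\le1$. If $\lambda\le1$, then
$t_n<2d$ and $U_n\ge r_\mu(t_n)\ge c\lambda t_n^{\alpha-1}$. In this case we use
$R_{n,1}\le\lambda P_{n,1}$ and \eqref{eq:P}. The product of $1+\xi_j^p$ over
the early indices is at most $\Pi$. Since $1+\xi_j^p\le(t_j/t_{j-1})^p$, the
product over the late indices $j\le n$ is at most
$(2d\lambda^{1/\alpha})^p\le C$. This proves \eqref{eq:initial}.

Because $V_n\ge U_n$, Lemma~\ref{lem:comp} applies to $C\Pi^CV_n-R_{n,1}$. It
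yields $R_{N,1}\le C\Pi^CX_N\bu_1(t_N)$. Finally, by \eqref{eq:U1},
\[
 X_N\le e^2\prod_{j=2}^N\bigl(1+C\tau_jU_\lambda(t_{j-1})\bigr).
\]
The factors with $\xi_j\le1$ have a bounded product by \eqref{eq:U2}. If
$\xi_j>1$, then $\tau_jU_\lambda(t_{j-1})\le2\zeta_j$, by \eqref{eq:U1} for
early $j$ and by definition for late $j$. Bernoulli's inequality now gives
$X_N\le C\Pi^C$.
\end{proof}

Part (b) is proved in Section~\ref{sec:lower}.

\subsection{The Gr\"onwall inequality and the mesh criterion}

\begin{theorem}\label{thm:gronwall}
Under the hypotheses of Theorem~\ref{thm:main}(a), put
$\rho=(1+M)/(1-\alpha)$ and $x^+=\max\{x,0\}$. On every mesh and for every
$\lambda>0$, a real sequence obeying \eqref{eq:ineq} satisfies
\begin{multline}\label{eq:gronwall}
 v_n\le v_0^+E_\alpha(-\rho^{-1}\lambda t_n^\alpha)\\
 +\frac A\lambda\sum_{m=1}^n\Pi_{n,m}^{\,A}\,f_m^+
 \Bigl(E_\alpha\bigl(-\lambda(t_n-t_m)^\alpha\bigr)
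 -E_\alpha\bigl(-\lambda(t_n-t_{m-1})^\alpha\bigr)\Bigr).
\end{multline}
\end{theorem}

\begin{proof}
The initial value is handled as in \cite{fllt}. The function
$y(t)=E_\alpha(-\rho^{-1}\lambda t^\alpha)$ decreases, and \eqref{eq:ell} gives
$c_{n,j}\le\rho\,g(t_n-s)$ on $I_j$. Hence
$\cD y_n\ge\rho D_0^\alpha y(t_n)=-\lambda y_n$. By Lemma~\ref{lem:comp},
$v_n\le v_0^+y_n+\lambda^{-1}\sum_mR_{n,m}f_m^+$. Now use \eqref{eq:upper}.
\end{proof}

For a given mesh and scheme let
\[
 A_*:=\sup_{\lambda>0}\ \sup_{m\le n}\ \frac{R_{n,m}}{\bu_m(t_n)}\in(0,\infty].
\]
The choice $v_n=R_{n,m}$ shows that $A_*$ is the least constant that can replace
$A\Pi_{n,m}^A$ in \eqref{eq:gronwall} for all $\lambda$ and all data.

\begin{corollary}\label{cor}
Let $S_p$ be given by \eqref{eq:Sp}. Under the hypotheses of
Theorem~\ref{thm:main}(a), $A_*\le Ae^{A(3+2S_p)}$. Under those of
Theorem~\ref{thm:main}(b), $A_*\ge a(1+S_p)^a$. In particular, for L1, $A_*$ is
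bounded on a family of meshes if and only if $S_{3-\alpha}$ is.
\end{corollary}

\begin{proof}
By \eqref{eq:U2}, the late indices with $\xi_{j,m}\le1$ have
$\sum\zeta_{j,m}\le3$. All other indices have $\zeta_{j,m}\le2\xi_{j,m}^p$ by
\eqref{eq:U1}. Hence $\Pi_{n,m}\le e^{3+2S_p}$. Conversely, for fixed $m,n$ and
small $\lambda$ all indices up to $n$ are early, and then
$\Pi_{n,m}\ge1+\sum_{j=m+1}^n\xi_{j,m}^p$.
\end{proof}

\begin{remark}
On a bounded interval $[0,T]$ the condition is necessary even for a single
$\lambda$. Indeed, \eqref{eq:r} gives
$\zeta_{j,m}\ge\tau_jr_\lambda(t_{j-1}-t_{m-1})\ge
c\,\xi_{j,m}/(1+\lambda T^\alpha)$ for late $j$. It follows that
$S_p\le C(1+\lambda T^\alpha)^p\max_m\Pi_{N,m}^{\,p}$.
\end{remark}

\begin{remark}\label{rem:P}
Dividing by $\lambda$ and letting $\lambda\to0$ shows that
Theorem~\ref{thm:main} also holds for $P_{n,m}$, with
$\zeta_{j,m}=\xi_{j,m}^p$ for all $j$ and with
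$\Gamma(\alpha)^{-1}\int_{I_m}(t_n-s)^{\alpha-1}ds$ in place of $\bu_m(t_n)$.
\end{remark}

\section{Proof of the supersolution property}\label{sec:super}

We now prove Lemma~\ref{lem:W}. The sequence $W$ will be a sum of translates and
dilates of one profile, which is constructed in Appendix~\ref{app}. Put
$\delta=\frac12\min\{\alpha,1-\alpha\}$ and $\gamma=\beta-\alpha=p-1>0$.

\begin{lemma}\label{lem:psi}
There is a function $\psi$, depending only on $\alpha$, that vanishes on
$(-\infty,0]$, equals a constant in $[\frac12,1]$ on $(0,1]$, and is Lipschitz
and nonincreasing on $(0,\infty)$. On $(0,\infty)$ it satisfies
\[
 0\le\psi(y)\le2(1+y)^{\alpha-1},\qquad|\psi'(y)|\le C(1+y)^{\alpha-2},\qquad
 \psi''(y)\le C(1+y)^{\alpha-3},
\]
the last in the sense of distributions. Moreover,
$D^\alpha\psi(y)\ge c\,y^{-1-\delta}$ for $y>1$.
\end{lemma}

\subsection{The residual of one barrier}

For $l\le n$ and $x>0$ define
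\[
 \sigma_{n,l}:=\Bigl(\frac{\tau_l}{t_n-t_{l-1}}\Bigr)^{1+\alpha}
 \asymp\tau_l^\alpha G_{n,l},\qquad
 \Omega_l(x):=\tau_l^{-\alpha}x^{\alpha-1}\min\{1,\tau_l/x\}^\beta.
\]
The function $\Omega_l$ decreases, and
\begin{equation}\label{eq:Omega}
 \Omega_l(x)\le\tau_l^\gamma x^{-p},\qquad
 \int_0^\infty\Omega_l(x)\,dx=\frac1\alpha+\frac1\gamma.
\end{equation}
The next lemma says that only long steps can spoil a barrier.

\begin{lemma}\label{lem:block}
There is $\varepsilon=\varepsilon(\alpha,\nu,M)\in(0,1)$ with the following
property. Let $k\ge1$, $h\ge\tau_k/\varepsilon$ and
$\Psi(t)=h^\alpha\psi((t-t_{k-1})/h)$. Then $\cD\Psi_n=0$ for $n<k$, and for
$n\ge k$,
\begin{equation}\label{eq:block}
 \cD\Psi_n\ge c\Bigl(1+\frac{t_n-t_{k-1}}h\Bigr)^{-1-\delta}
 -C\sum_{\substack{k<l\le n\\ \tau_l>\varepsilon h}}
 \sigma_{n,l}\,h\,\Omega_l(h+t_{l-1}-t_{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
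The case $n<k$ is clear. Inequality \eqref{eq:block} is invariant under the
shift and the scaling of Section~\ref{sec:reduction}. Within this proof we may
therefore replace \eqref{eq:normal} by $k=1$ and $h=1$, so that $\Psi=\psi$ and
$\tau_1\le\varepsilon$. If $t_n\le1$, then
$\cD\psi_n=c_{n,1}\psi(1)\ge\nu g(1)/2$, which suffices.

Let $t_n>1$. We use \eqref{eq:error}, in which
$D^\alpha\psi(t_n)\ge c\,t_n^{-1-\delta}$. On $I_1$ we have $\psi\ge\cI\psi$. By
\eqref{eq:cG}, the contribution of $I_1$ is thus at least
$-CG_{n,1}\ge-C\varepsilon t_n^{-1-\alpha}$.

For $l\ge2$ put $x=1+t_{l-1}$. Lemma~\ref{lem:psi} gives
$|\nabla\psi_l|\le Cx^{\alpha-1}\min\{1,\tau_l/x\}$. On $I_l$, the difference
$\cI\psi-\psi$ is at most $|\nabla\psi_l|(t_l-s)/\tau_l$ by monotonicity, and at
most $Cx^{\alpha-3}\tau_l(t_l-s)$ by the bound on $\psi''$. Hence
\[
 (\cI\psi-\psi)(s)\le Cx^{\alpha-1}\min\{1,\tau_l/x\}^2\,\frac{t_l-s}{\tau_l}.
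\]
Recall that $c_{n,l}=\ell_{n,l}$ when $\beta=2$. By \eqref{eq:G} and
\eqref{eq:cG}, the contribution of $I_l$ is therefore at least
\begin{equation}\label{eq:cell}
 -CG_{n,l}\,x^{\alpha-1}\min\{1,\tau_l/x\}^\beta\ge-C\sigma_{n,l}\Omega_l(x).
\end{equation}
The terms with $\tau_l>\varepsilon$ are those displayed in \eqref{eq:block}.

For the other terms we use the decreasing function
$H(y)=\min\{\varepsilon,y\}\,y^{-1-\alpha}$. If $\tau_l\le\varepsilon$, then
$1+s\le2x$ on $I_l$, so
\[
 \sigma_{n,l}\Omega_l(x)\le\tau_lH(t_n-t_{l-1})\,x^{\alpha-2}
 \le C\int_{I_l}H(t_n-s)(1+s)^{\alpha-2}\,ds.
\]
Splitting the integral at $t_n/2$, we find
\[
 \int_0^{t_n}H(t_n-s)(1+s)^{\alpha-2}\,ds
 \le C\varepsilon t_n^{-1-\alpha}+Ct_n^{\alpha-2}\int_0^\infty H(y)\,dy
 \le C\varepsilon^{1-\alpha}t_n^{-1-\delta}.
\]
No constant so far depends on $\varepsilon$. For small $\varepsilon$, the losses
from $I_1$ and from the short steps are thus at most half of
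$D^\alpha\psi(t_n)$.
\end{proof}

\subsection{Clusters of comparable steps}

We return to \eqref{eq:normal}. Let $L\ge1/\varepsilon$ and $\Lambda\ge1$ be
parameters. Until they are fixed at the end of Section~\ref{sec:absorb}, all
constants are independent of them.

Let $\htau_l$ be the integer power of two with $\htau_l/2<\tau_l\le\htau_l$. For
$l\ge2$, let $s_l\ge0$ be the integer with $2^{s_l}\le t_{l-1}<2^{s_l+1}$.
Partition $\{2,\dots,N\}$ into \emph{clusters} according to the value of the
triple
\[
 \bigl(\htau_l,\ s_l,\ \lfloor t_{l-1}/(L\htau_l)\rfloor\bigr),
\]
and add the \emph{root} cluster $\{1\}$. For a cluster $Q$, denote the common
values of $\htau_l$ and $s_l$ by $\htau_Q$ and $s_Q$; the latter is not defined
for the root. Put
\[
 k_Q=\min Q,\qquad x_Q=t_{k_Q-1},\qquad h_Q=L\htau_Q,\qquad
 \Psi^Q(t)=h_Q^\alpha\,\psi\Bigl(\frac{t-x_Q}{h_Q}\Bigr).
\]
Lemma~\ref{lem:block} applies to each $\Psi^Q$, because
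$\tau_{k_Q}\le\htau_Q\le\varepsilon h_Q$. We need two properties of the
clusters.

First, for $n\ge k_Q$,
\begin{equation}\label{eq:cover}
 \sum_{l\in Q,\ l\le n}\sigma_{n,l}
 \le C\Bigl(1+\frac{t_n-x_Q}{h_Q}\Bigr)^{-1-\delta}.
\end{equation}
Indeed, the $i$th largest index in the sum has $t_n-t_{l-1}\ge i\htau_Q/2$, so
the sum is at most $\sum_i(2/i)^{1+\alpha}$. This settles the case
$t_n-x_Q<2h_Q$. Otherwise $t_n-t_{l-1}\ge(t_n-x_Q)/2$ for all $l\in Q$. Since
$Q$ has at most $2L+1$ elements, the sum is then at most
\[
 3L\Bigl(\frac{2\htau_Q}{t_n-x_Q}\Bigr)^{1+\alpha}
 \le12\Bigl(\frac{h_Q}{t_n-x_Q}\Bigr)^{1+\alpha}.
\]

Second, fix $\htau$ and $s$, and let $h=L\htau$. A half-open interval of length
$h$ contains at most two of the points $x_Q$ with $\htau_Q=\htau$ and $s_Q=s$.
For every nonincreasing $\varphi\ge0$ and every $t$, it follows that
\begin{equation}\label{eq:sparse}
 \sum_{\substack{\htau_Q=\htau,\ s_Q=s\\ x_Q\le t}}h\,\varphi(h+t-x_Q)
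 \le2h\sum_{i\ge1}\varphi(ih)\le2\int_0^\infty\varphi(x)\,dx.
\end{equation}
For $\varphi=\Omega_l$, \eqref{eq:Omega} bounds the left side both by $C$ and by
$C(\tau_l/h)^\gamma$. Hence
\begin{equation}\label{eq:sparse2}
 \sum_{\substack{\htau_Q=\htau,\ s_Q=s\\ x_Q\le t}}h\,\Omega_l(h+t-x_Q)
 \le C(\tau_l/h)^{\gamma/2}.
\end{equation}

\subsection{Choice of coefficients and error absorption}\label{sec:absorb}

Give the root the coefficient $F_{\{1\}}=1$, and put
$\cM_0=F_{\{1\}}h_{\{1\}}=L$. For $s=0,1,\dots$ define recursively
\begin{equation}\label{eq:F}
 F_Q=\Lambda\,\cM_s\,\htau_Q^{\,\gamma}\,2^{-sp}\quad\text{if }s_Q=s,\qquad
 \cM_{s+1}=\cM_s+\sum_{s_Q=s}F_Qh_Q.
\end{equation}
Let $\widetilde W=\sum_QF_Q\Psi^Q$, and let $Q(l)$ be the cluster containing
$l$. By Lemma~\ref{lem:block} and \eqref{eq:cover}, there are constants
$c_1,C_1$ such that
\begin{equation}\label{eq:DW}
 \cD\widetilde W_n\ge\sum_{l=1}^n\sigma_{n,l}\bigl(c_1F_{Q(l)}-C_1\Theta_l\bigr),
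 \qquad
 \Theta_l:=\sum_{\substack{k_Q<l\\ \htau_Q<\tau_l}}
 F_Qh_Q\,\Omega_l(h_Q+t_{l-1}-x_Q).
\end{equation}
Here we used that $\tau_l>\varepsilon h_Q$ implies $\tau_l>\htau_Q$.

Clearly $\Theta_1=0$. Fix $l\ge2$ and put $s=s_l$. Apart from the root, every
cluster in $\Theta_l$ has $s_Q\le s$. For the root and for the clusters with
$s_Q\le s-2$ we have $t_{l-1}-x_Q\ge2^{s-1}$, and the numbers $F_Qh_Q$ add up to
at most $\cM_s$. By \eqref{eq:Omega}, their share of $\Theta_l$ is at most
\[
 \cM_s\,\tau_l^\gamma\,2^{-(s-1)p}\le2^p\Lambda^{-1}F_{Q(l)}.
\]
Each remaining cluster has $s_Q\in\{s-1,s\}$ and $\htau_Q=2^{-i}\htau_l$ for
some $i\ge1$. Then $F_Q\le2^p2^{-i\gamma}F_{Q(l)}$ and $\tau_l/h_Q\le2^i/L$. By
\eqref{eq:sparse2}, the share of these clusters is at most
\[
 CF_{Q(l)}\sum_{i\ge1}2^{-i\gamma}(2^i/L)^{\gamma/2}
 \le CL^{-\gamma/2}F_{Q(l)}.
\]
We now fix $L$ and $\Lambda$, depending only on $\alpha,\nu,M$, so large that
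$C_1\Theta_l\le c_1F_{Q(l)}$ for all $l$. Then \eqref{eq:DW} gives
$\cD\widetilde W_n\ge c_1\sigma_{n,1}\ge c_1\delta_{n,1}$. Thus
$W=\widetilde W/c_1$ has the first property in Lemma~\ref{lem:W}.

\subsection{Size of the supersolution}

Let $\cM=\sum_QF_Qh_Q$. If $s_Q=s$, then
\[
 F_Qh_Q=\Lambda L\,\cM_s(\htau_Q2^{-s})^p\le4^p\Lambda L\,\cM_s\,\xi_{k_Q}^p.
\]
Hence $\cM_{s+1}\le\cM_s\bigl(1+C\sum_{s_l=s}\xi_l^p\bigr)$, and so
\begin{equation}\label{eq:mass}
 \cM\le L\prod_{l=2}^N(1+C\xi_l^p)\le L\prod_{l=2}^N(1+\xi_l^p)^C.
\end{equation}
By Lemma~\ref{lem:psi},
\[
 \widetilde W_N\le2\sum_QF_Qh_Q\,(h_Q+t_N-x_Q)^{\alpha-1}.
\]
The clusters with $x_Q\le t_N/2$ give at most $C\cM t_N^{\alpha-1}$. Every other
cluster has $\htau_Q<t_N$ and $t_N/4<2^{s_Q}<t_N$. So at most two values of
$s_Q$ occur, and $F_Q\le C\cM\,\htau_Q^{\,\gamma}\,t_N^{-p}$. Apply
\eqref{eq:sparse} with $\varphi(x)=x^{\alpha-1}\mathbf 1_{\{x\le(L+1)t_N\}}$.
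These clusters then give at most
\[
 C\cM\,t_N^{\alpha-p}\sum_{i\in\mathbb Z,\ 2^i<t_N}2^{i\gamma}
 \le C\cM\,t_N^{\alpha-p+\gamma}=C\cM\,t_N^{\alpha-1}.
\]
In view of \eqref{eq:mass}, Lemma~\ref{lem:W} is proved, and with it
Theorem~\ref{thm:main}(a).\qed

\section{Proof of the lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:main}(b) under \eqref{eq:normal}, writing
$r=r_\lambda$ and $\bu=\bu_1$. The two schemes have the form
$c_{n,j}=\ell_{n,j}+\vartheta G_{n,j}$, with $(\vartheta,\beta)=(0,2)$ or
$(\frac12,1)$. By \eqref{eq:Gdiff},
\begin{equation}\label{eq:wG}
 w_{n,j}\ge G_{n,j+1}+(1-\vartheta)G_{n,j}.
\end{equation}
We shall insert several test sequences in \eqref{eq:test}. The results are
expressed through
\[
 Y_k:=\lambda^{-1}\sum_{i=k}^NR_{N,i}G_{i,k},\qquad
 Z_k:=\frac{b_k}{\tau_k}\,Y_k,\qquad1\le k\le N.
\]
Summing interpolation errors interval by interval against a row of the inverse
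follows the global consistency analysis of \cite{liao2018}. Here we also exploit
the sign of those errors.

\subsection{A bound independent of the mesh}

The $(N,1)$ entry of $R(B+\lambda I)=\lambda I$ gives
$\sum_{i>1}R_{N,i}w_{i,1}\le(c_{1,1}+\lambda)R_{N,1}$. By \eqref{eq:wG} and
\eqref{eq:b},
\begin{equation}\label{eq:Z1}
 Z_1\le\frac{b_1}\lambda\Bigl(G_{1,1}+\frac{c_{1,1}+\lambda}{1-\vartheta}\Bigr)
 R_{N,1}\le CR_{N,1}.
\end{equation}
For L1 this constant can be taken to be $4$. Indeed,
$G_{1,1}\le\ell_{1,1}=1/\Gamma(2-\alpha)$, and log-convexity gives
$\Gamma(1+\alpha)\Gamma(2-\alpha)\ge\Gamma(3/2)^2=\pi/4$. So the factor in front
of $R_{N,1}$ is at most $1+8/\pi<4$.

Now apply \eqref{eq:error} to $\bu$. On $I_1$ we have
$\bu-\cI\bu\le b_1(1-s)$, so $I_1$ contributes at most
$(1+\vartheta)b_1G_{i,1}$ at the node $t_i$. The later intervals contribute
nonpositive amounts, because $\bu$ is convex and decreasing there. Thus
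$(\cD+\lambda)\bu(t_i)\le\lambda\delta_{i,1}+(1+\vartheta)b_1G_{i,1}$, and
\eqref{eq:test} yields
\begin{equation}\label{eq:basic}
 \bu(t_N)\le R_{N,1}+(1+\vartheta)Z_1\le CR_{N,1},
\end{equation}
with $C=5$ for L1.

\subsection{A recursion along the row}

\begin{lemma}\label{lem:rec}
For $l\ge2$ let $q_l:=\min\{1,\xi_l\}^\beta\,\tau_l\,r(t_{l-1})/b_l$. There is
$c_2=c_2(\alpha)>0$ such that
\[
 Z_k\ge c_2\,r(t_N)\prod_{l=k+1}^N(1+c_2q_l),\qquad1\le k\le N.
\]
\end{lemma}

\begin{proof}
Let $v(s)=r(s-t_{k-1})$, so that $v_i=0$ for $i<k$. For $i\ge k$ we have
$(D^\alpha+\lambda)v(t_i)=0$, and we estimate the contributions in
\eqref{eq:error} at $t_i$.

On the left half of $I_k$, $v-\cI v\le v$ and $J(t_i-s)\le CG_{i,k}/\tau_k$. On
the right half, $v-\cI v\le Cr(\tau_k)(t_k-s)/\tau_k$ by Lemma~\ref{lem:r}. Also
$\nabla v_k=r(\tau_k)\le b_k/\tau_k$. So $I_k$ contributes at most
$Cb_kG_{i,k}/\tau_k$.

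Let $k<l\le i$ and $d=\frac12\min\{\tau_l,t_{l-1}\}$. The functions $-r'$ and
$r''$ are positive and decreasing. By Lemma~\ref{lem:r} and \eqref{eq:r}, it
follows that
\[
 -v'\ge c\,\frac{r(t_{l-1})}{t_{l-1}},\qquad
 v''\ge c\,\frac{r(t_{l-1})}{t_{l-1}^2}
 \qquad\text{on }[t_{l-1},t_{l-1}+d].
\]
Consequently $-\nabla v_l\ge c\min\{1,\xi_l\}\,r(t_{l-1})$, and
\[
 \int_{I_l}(\cI v-v)\,ds=\frac12\int_{I_l}(s-t_{l-1})(t_l-s)v''(s)\,ds
 \ge c\,\tau_l\min\{1,\xi_l\}^2\,r(t_{l-1}).
\]
On $I_l$ we have $\cI v\ge v$ and $J(t_i-s)\ge cG_{i,l}/\tau_l$. For either
scheme we conclude that
\[
 (\cD+\lambda)v_i\le C\frac{b_k}{\tau_k}G_{i,k}
 -c\sum_{l=k+1}^iG_{i,l}\min\{1,\xi_l\}^\beta\,r(t_{l-1}).
\]
Insert this in \eqref{eq:test} and use $v_N\ge r(t_N)$. The result is
\[
 Z_k\ge c_2\Sigma_k,\qquad\Sigma_k:=r(t_N)+\sum_{l=k+1}^Nq_lZ_l.
\]
Hence $\Sigma_{k-1}=\Sigma_k+q_kZ_k\ge(1+c_2q_k)\Sigma_k$ for $k\ge2$. Since
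$\Sigma_N=r(t_N)$, the lemma follows.
\end{proof}

\subsection{Identification of the product}

If $t_N<2$, then $\sum_l\xi_l<1$, so $\Pi\le e^4$ by \eqref{eq:U2}. In this case
\eqref{eq:lower} follows from \eqref{eq:basic}. Let $t_N\ge2$. For $t\ge2$ we
have $\bu(t)\asymp r(t)$, so \eqref{eq:Z1} and Lemma~\ref{lem:rec} give
\begin{equation}\label{eq:prod}
 R_{N,1}\ge c\,\bu(t_N)\prod_{l=2}^N(1+c_2q_l).
\end{equation}
We compare this product with $\Pi$, distinguishing four kinds of indices.
\begin{enumerate}[(i)]
\item If $l$ is early, then \eqref{eq:r} and \eqref{eq:b} give
$q_l\ge c\min\{1,\xi_l\}^\beta\xi_l^{1-\alpha}$. This bound is $c\xi_l^p$ for
$\xi_l\le1$ and $c\xi_l^{1-\alpha}$ for $\xi_l>1$. In both cases
$\log(1+c_2q_l)\ge c\log(1+\zeta_l)$.
\item If $l$ is late, $\xi_l>1$ and $t_{l-1}\ge2$, then
$q_l\ge\tau_lr(t_{l-1})\ge c\zeta_l$, with the same conclusion.
\item The late indices with $\xi_l\le1$ contribute a factor at most $e^3$ to
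$\Pi$, by \eqref{eq:U2}.
\item At most one late index has $\xi_l>1$ and $t_{l-1}<2$, since $\xi_l>1$
forces $t_l>2$.
\end{enumerate}
If there is no index of kind (iv), we are done. If $l$ is such an index, then
\eqref{eq:prod} gives
\begin{equation}\label{eq:almost}
 R_{N,1}\ge c\,\bu(t_N)\Bigl(\frac{\Pi}{1+\zeta_l}\Bigr)^{c_3}
\end{equation}
with $0<c_3\le1$. To recover the missing factor, take
$v_i=R_{i,1}\mathbf 1_{\{i\ge l\}}$. For $i\ge l$, \eqref{eq:B} and
\eqref{eq:wG} give
\[
 (\cD+\lambda)v_i=\sum_{j<l}w_{i,j}R_{j,1}\ge G_{i,l}R_{l-1,1}.
\]
So $R_{N,1}\ge Y_lR_{l-1,1}$ by \eqref{eq:test}. Lemma~\ref{lem:rec} shows that
$Y_l\ge\tau_lZ_l\ge c\tau_l\bu(t_N)$. Also $R_{l-1,1}\ge c\bu(t_{l-1})$, by
\eqref{eq:basic} on the mesh truncated at $t_{l-1}$. Hence
$R_{N,1}\ge c\zeta_l\bu(t_N)$, and with \eqref{eq:basic},
$R_{N,1}\ge c(1+\zeta_l)\bu(t_N)$. The geometric mean of this inequality and
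\eqref{eq:almost} proves \eqref{eq:lower}.\qed

\section{Standard meshes and schemes}\label{sec:examples}

We now test the criterion of Corollary~\ref{cor}. In this section the constants
may also depend on the parameters of the example.

\subsection{Quasi-uniform and graded meshes}

Suppose that
\begin{equation}\label{eq:doubling}
 \tau_j\le K\tau_i\qquad\text{whenever }j/2\le i\le j.
\end{equation}
At least $(j-m)/2$ indices $i$ satisfy $\max\{m,j/2\}\le i<j$. Hence
$\xi_{j,m}\le2K/(j-m)$ and $S_p\le(2K)^p\sum_{i\ge1}i^{-p}$. Under
Assumption~\ref{ass} and \eqref{eq:doubling}, estimate \eqref{eq:goal} therefore
holds for all $\lambda>0$, with a constant depending only on $\alpha,\nu,M,K$.

Condition \eqref{eq:doubling} holds on quasi-uniform meshes. We thus recover the
resolvent estimate \eqref{eq:goal} and the Gr\"onwall inequality of
\cite[Theorems~3.1 and~3.2]{llz}, without the stepsize restriction in
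\eqref{eq:old}. It also holds for all nonincreasing steps, and for the graded
meshes $t_n=T(n/N)^\chi$ with any $\chi\ge1$, uniformly in $T$ and $N$.

\subsection{Geometric meshes}\label{sec:geometric}

Let $\tau_j=\tau_1q^{j-1}$ with $q>1$, so that $\xi_{j,1}\ge q-1$. Fix $q$,
$\lambda$ and $T=t_N$, and let $N\to\infty$. Since $t_j\ge qt_{j-1}$, the number
of late indices for $m=1$ stays bounded. By \eqref{eq:lower}, the ratio
$R_{N,1}/\bu_1(T)$ for L1 grows exponentially in $N$. This happens for every
$q>1$, although the largest step is eventually below $(q-1)T$. So a fixed bound
on the steps, together with a fixed bound $q>1$ on their ratios, never suffices
for \eqref{eq:goal}.

By Remark~\ref{rem:P}, the same growth occurs for the complementary kernel. The
bound $P_{n,m}\le\Gamma(\alpha)^{-1}\int_{I_m}(t_n-s)^{\alpha-1}ds$, stated in
\cite[Section~2.1]{yinmei}, therefore fails on these meshes, even with an extra
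constant factor.

Bounded step ratios do give a bound that is uniform in the final time. If
$\tau_{j+1}\le K\tau_j$ for all $j$, then $\xi_{j,m}\le K$. The early factors of
$\Pi_{n,m}$ are at most $(1+\xi_{j,m})^p$, and these telescope. The late factors
are controlled by \eqref{eq:U2}. Hence
$\Pi_{n,m}\le C\bigl(1+(\lambda\tau_m^\alpha)^{-1}\bigr)^{p/\alpha}$ for all
$n$.

\subsection{Meshes separating the two exponents}

Let $t_j$ be proportional to $e^{j^\theta}-1$ for $j\ge0$, with $0<\theta<1$.
Then $\tau_j/\tau_1\asymp j^{\theta-1}e^{j^\theta}$. If $1\le i<j$ and
$j-i\le j^{1-\theta}$, then $j^\theta-i^\theta\le1$, so $\tau_i\ge c\tau_j$. It
follows that
\[
 \xi_{j,m}\le C\bigl((j-m)^{-1}+j^{\theta-1}\bigr),\qquad
 \xi_{j,1}\ge c\,j^{\theta-1}.
\]
Thus $S_p<\infty$ exactly when $(1-\theta)p>1$. For L1, $A_*$ is finite if and
only if $\theta<(2-\alpha)/(3-\alpha)$. For the scheme \eqref{eq:sharp} the
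condition is $\theta<(1-\alpha)/(2-\alpha)$.

\subsection{Other schemes}

On uniform meshes, Assumption~\ref{ass} is verified in \cite[Section~5]{llz} for
the Gr\"unwald--Letnikov scheme, the deconvolution scheme of Li and Liu, and the
$\theta$-method convolution quadratures with $\theta\ge1$. For all of them
\eqref{eq:goal} now holds for every step size.

On arbitrary meshes, the assumption also holds for the one-point rules
$c_{n,j}=g(t_n-t_{j-1}-\theta\tau_j)$ with fixed $0\le\theta<1$. These weights
increase with $j$, and
\[
 0\le c_{n,j}-g(t_n-t_{j-1})\le\tau_jJ\bigl((1-\theta)(t_n-t_{j-1})\bigr)
 \le CG_{n,j},
\]
so the claim follows from Lemma~\ref{lem:G}.

\section{Decay-preserving estimate for subdiffusion on graded meshes}
\label{sec:pde}

\subsection{Model problem and error estimate}

Let $\mathcal A=-\Delta-\kappa$ act in $L^2$ of a bounded domain, with
homogeneous Dirichlet conditions. Assume that $\lambda:=\lambda_1-\kappa>0$,
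where $\lambda_1$ is the first eigenvalue of $-\Delta$. Consider
$D_0^\alpha u+\mathcal Au=f$ and its L1 discretization
$\cD u^n+\mathcal Au^n=f(t_n)$. Suppose that
$u\in C([0,T];L^2)\cap C^2((0,T];L^2)$ and
\begin{equation}\label{eq:reg}
 \|\partial_t^ku(t)\|\le C_ut^{\alpha-k},\qquad k=1,2,\quad0<t\le T.
\end{equation}
Data conditions implying \eqref{eq:reg} are given in \cite[Section~6.2]{llz}. We
take a quasi-graded mesh:
\begin{equation}\label{eq:graded}
 K^{-1}\tau_1j^{\chi-1}\le\tau_j\le K\tau_1j^{\chi-1},\qquad\chi\ge1.
\end{equation}

\begin{theorem}\label{thm:pde}
Assume \eqref{eq:reg} and \eqref{eq:graded}. Put
$\omega=\min\{2-\alpha,\chi(1+\alpha)\}$ and
\[
 \mathcal E_n=\begin{cases}
 n^{-\chi},&\chi<2-\alpha,\\
 n^{\alpha-2}(1+\log n),&\chi=2-\alpha,\\
 n^{\alpha-2},&\chi>2-\alpha.\end{cases}
\]
For $0<t_n\le T$, the error $e_n=u^n-u(t_n)$ satisfies
\begin{equation}\label{eq:pde}
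 \|e_n\|\le\|e_0\|E_\alpha\bigl(-(1-\alpha)\lambda t_n^\alpha\bigr)
 +CC_u\,t_n^\alpha\Bigl[\frac{\mathcal E_n}{(1+\lambda t_n^\alpha)^2}
 +\frac{n^{-\omega}}{1+\lambda t_n^\alpha}\Bigr],
\end{equation}
where $C$ depends only on $\alpha$, $\chi$ and $K$.
\end{theorem}

\begin{proof}
Constants in this proof may depend on $\chi$ and $K$. We have
$t_j\asymp\tau_1j^\chi$ and $\tau_j\asymp t_j/j$. Using \eqref{eq:reg} with
$k=1$ on $I_1$ and with $k=2$ on the other intervals, we get
\[
 \|(u-\cI u)(s)\|\le CC_u\,t_j^\alpha j^{-2}\,\frac{t_j-s}{\tau_j},
 \qquad s\in I_j.
\]
Let $\eta_n=\cD u(t_n)-D_0^\alpha u(t_n)$. Formula \eqref{eq:error}, applied to
$u-u(0)$, gives $\|\eta_n\|\le CC_u\sum_jG_{n,j}t_j^\alpha j^{-2}$. For
$j\le n/2$ we have $G_{n,j}\le C\tau_jt_n^{-1-\alpha}$. For $j>n/2$ we have
$G_{n,j}\le C\tau_n^{-\alpha}(n-j+1)^{-1-\alpha}$. This yields the known
consistency bound (cf.\ \cite{koptevameng})
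\[
 \|\eta_n\|\le CC_u\Bigl(n^{-\chi(1+\alpha)}\sum_{j\le n/2}j^{\chi(1+\alpha)-3}
 +n^{\alpha-2}\Bigr)\le CC_un^{-\omega}.
\]
The error solves $\cD e_n+\mathcal Ae_n=-\eta_n$. Since
$\|(c_{n,n}+\mathcal A)e_n\|\ge(c_{n,n}+\lambda)\|e_n\|$, formula \eqref{eq:B}
gives $(\cD+\lambda)\|e_n\|\le\|\eta_n\|$. The mesh satisfies
\eqref{eq:doubling}, so Theorem~\ref{thm:gronwall} applies with $M=0$ and with
bounded $\Pi_{n,m}$. It remains to estimate
$\lambda^{-1}\sum_mm^{-\omega}\bu_m(t_n)$.

For $m\le n/2$ we have $\bu_m(t_n)\le C\tau_mr_\lambda(t_n)$, and
\[
 \sum_{m\le n/2}\tau_mm^{-\omega}
 \le Ct_nn^{-\chi}\sum_{m\le n}m^{\chi-1-\omega}\le Ct_n\mathcal E_n.
\]
With \eqref{eq:r}, this gives the first term in the bracket. The indices
$m>n/2$ contribute at most
\[
 Cn^{-\omega}\lambda^{-1}\int_0^{t_n}r_\lambda(s)\,ds
 \le Cn^{-\omega}\frac{t_n^\alpha}{1+\lambda t_n^\alpha}.\qedhere
\]
\end{proof}

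\subsection{Discussion}

Without the denominators, \eqref{eq:pde} has the pointwise rates of
\cite{koptevameng}. The denominators show how dissipation improves those rates,
for any grading and any step size. For $\chi=1$ and $\lambda\tau_1^\alpha\le1$
one has $n^{-\alpha}(1+\lambda t_n^\alpha)\le C$, and \eqref{eq:pde} reduces to
\cite[Theorem~6.1]{llz}.

Theorem~\ref{thm:main} determines $\log(R_{n,m}/\bu_m(t_n))$ for L1 up to
additive and multiplicative constants. It does not identify the best exponents
in \eqref{eq:intro-two}, and we have not tracked $a$ and $A$ as $\alpha\to1$.
Schemes outside Assumption~\ref{ass}, in particular those with nonmonotone
weights, are not covered.

\appendix

\section{Proof of Lemma~\ref{lem:psi}}\label{app}

For $0<\eta<1$, let $\phi_\eta(y)=\max\{1,y\}^{-\eta}$ for $y>0$ and
$\phi_\eta(y)=0$ for $y\le0$. This function differs from $y_+^{-\eta}$ only on
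$(0,1)$. For $y>1$, the formula for the fractional derivative of a power gives
\[
 D^\alpha\phi_\eta(y)=\frac{\Gamma(1-\eta)}{\Gamma(1-\eta-\alpha)}\,
 y^{-\eta-\alpha}+H_\eta(y),\qquad
 H_\eta(y):=\int_0^1(s^{-\eta}-1)J(y-s)\,ds.
\]
We have $H_\eta(y)\asymp y^{-1-\alpha}$ on $(1,\infty)$, with constants depending
on $\alpha$ and $\eta$. The lower bound follows from $J(y-s)\ge J(y)$. For the
upper bound, use $J(y-s)\le J(y/2)$ when $y\ge2$. When $1<y<2$, use
$J(y-s)\le J(1-s)$ and the fact that $s^{-\eta}-1=O(1-s)$ near $s=1$.

Define
\[
 \psi=\phi_{1-\alpha}-\varepsilon_0\,\phi_{1-\alpha+\delta},
\]
where $\varepsilon_0\in(0,\frac12]$ is so small that
$\varepsilon_0H_{1-\alpha+\delta}\le H_{1-\alpha}$. Since $1/\Gamma(0)=0$ and
$\Gamma(-\delta)<0$,
\[
 D^\alpha\psi(y)\ge\varepsilon_0\,
 \frac{\Gamma(\alpha-\delta)}{|\Gamma(-\delta)|}\,y^{-1-\delta},\qquad y>1.
\]
On $(0,1]$ we have $\psi=1-\varepsilon_0$, and on $[1,\infty)$ we have
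$\psi(y)=y^{\alpha-1}(1-\varepsilon_0y^{-\delta})$. The latter function
decreases, because $\varepsilon_0(1-\alpha+\delta)<1-\alpha$. The bounds on
$\psi$, $\psi'$ and $\psi''$ away from $y=1$ follow by differentiation. At $y=1$
the derivative jumps downward, so the upper bound for $\psi''$ holds on
$(0,\infty)$ in the sense of distributions.\qed

\end{document}
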